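# How large a group does a spherical latin bitrade need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drápal, Hämäläinen and Kala, and independently Cavenagh and Wanless, proved that every spherical latin bitrade embeds in a finite abelian group. We show that for a bitrade of size $t$ a group of order less than $1.3986^t$ suffices. The best previous base was $6^{1/5}=1.4309\ldots$. We also show that order $(\beta-o(1))^t$ can be necessary, even for bitrades that come from separated triangle dissections. Here $\beta=1.38135\ldots$ is the Mahler measure of $1+x+y$. For bitrades with few lines of size two, $\beta$ is the exact growth rate. We also improve the lower bound for the size of a latin trade in $\mathbb Z_p$, and answer the two problems posed by Drápal, Hämäläinen and Kala.

## 1. Introduction

### Definitions

A *latin bitrade* $T=(W,B)$ is a pair of disjoint nonempty finite subsets of $R\times C\times S$ such that each triple of either set agrees, in any two prescribed coordinates, with exactly one triple of the other set. Triples in $W$ are *white* and triples in $B$ are *black*. In [1] these sets are called $T^*$ and $T^\triangle$.

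The *size* of $T$ is $t=|W|$. The elements of $V=R\sqcup C\sqcup S$ are called *lines*, and we assume that all of them are used. They form three *classes*: rows, columns and symbols. The *size* $d_v\ge2$ of a line $v$ is the number of white triples containing it.

A bitrade is *indecomposable* if it is not a disjoint union of two bitrades. It is *spherical* if in addition $|V|=t+2$. Spherical bitrades correspond to face 2-coloured simple triangulations of the sphere [9].

For a labelling $y:V\to G$ in an abelian group, put
$$\sigma(r,c,s)=y_r+y_c+y_s .$$
The labelling is a *homotopy* if $\sigma$ vanishes on $W$. It is an *embedding* if it is also injective on each class.

The *canonical group* $H(T)$ is the subgroup of $\mathbb Z^V/\langle r+c+s:(r,c,s)\in W\rangle$ generated by differences of lines of the same class. Every homotopy induces a homomorphism $H(T)\to G$. Let $\mu(T)$ be the least order of an abelian group admitting an embedding. Logarithms are natural unless a base is shown.

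### Previous results

The two main theorems of [1] state the following for a spherical bitrade.

* **(A)** For each $a\in W$ there is a rational labelling with $\sigma(a)=1$ and $\sigma=0$ on $W\setminus\{a\}$. If it is injective on each class, then the black triples give a separated dissection of the unit equilateral triangle, in which $b\in B$ has side $|\sigma(b)|$.
* **(B)** The group $H(T)$ is finite, and $T$ embeds in it. In particular, distinct lines of one class have nonzero difference in $H(T)$, and $\mu(T)\le|H(T)|$.

Here *separated* means that no point is a vertex of six triangles, and that the triangle sides on any straight line form a single segment. Statement (B) was proved independently in [2].

Blackburn and McCourt [3] asked how fast the canonical group and the smallest embedding group can grow with $t$. Work of Drápal and Kepka [4] bounds the exponential growth rate of $|H(T)|$ by $e^{1/e}=1.444\ldots$. The best upper bound I know is McCourt's $6^{1/5}=1.4309\ldots$ [5].

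Grubman and Wanless [6] studied both $\mu(T)$ and $|H(T)|$. They obtained the lower bound $5123^{1/30}=1.329\ldots$ for the growth rate of the larger quantity $|H(T)|$. For $|H(T)|$, the paper [5] states the lower bound $(27/2)^{1/8}=1.384\ldots$. That bound does not imply a lower bound for $\mu(T)$ or for side lengths of dissections, and it is neither used nor improved here.

For dissections into triangles with coprime integer sides, the classical Padovan spiral gives side lengths with growth rate $1.3247\ldots$. For an arbitrary bitrade embedded in $\mathbb Z_p$, the best lower bound I know is $t\ge3\log_3p\approx2.73\log p$ (see [4, 7]).

### New results

Let
$$\beta=\exp\int_{|x|=|y|=1}\log|1+x+y|=1.38135\ldots,$$
where the integral uses normalized Haar measure. It was evaluated by Smyth [10].

**Theorem 1.** Every spherical bitrade $T$ of size $t$ satisfies
$$\mu(T)\le |H(T)|<\tfrac23\cdot1.3986^{\,t}.$$

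**Theorem 2.** Let $0<\varepsilon<1$. For all large $t$ there are a spherical bitrade $T$ of size at most $t$ and an integer $M\ge(\beta-\varepsilon)^t$ such that:

1. $H(T)\cong\mathbb Z_M$;
2. every abelian group in which $T$ embeds has an element of order $M$, so $\mu(T)=M$;
3. $T$ comes from a separated dissection of a triangle of side $M$ into triangles whose sides are integers with greatest common divisor $1$.

Thus the best possible base in the embedding theorem lies between $1.3813$ and $1.3986$. I do not determine it in general. The average line size in a spherical bitrade is just below three, and the rate can be determined when lines of size two are rare.

**Theorem 3.** Along any sequence of spherical bitrades of sizes $t\to\infty$ with $o(t)$ lines of size two,
$$\limsup |H(T)|^{1/t}\le\beta .$$
There is such a sequence with $\mu(T)^{1/t}\to\beta$.

The method for Theorem 1 does not need planarity.

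**Theorem 4.** Suppose a bitrade of size $t$, not necessarily spherical, embeds in a finite abelian group whose order has least prime factor $p$. Then $t>2.87\log p$.

Section 7 gives negative answers to both problems at the end of [1].

## 2. The row digraph

Let $T$ be indecomposable. Each column–symbol pair that occurs lies in one black triple $(r,c,s)$ and one white triple $(r',c,s)$. Associate with it an arc $\alpha:r\to r'$, and denote the two triples by $b_\alpha$ and $w_\alpha$. This gives Tutte's *row digraph* on $R$ [8].

The row digraph is loopless, and $r$ has in-degree and out-degree $d_r$. Its components would give a decomposition of $T$, so it is connected, and hence strongly connected. For the same reason, the bipartite graph of occurring column–symbol pairs is connected.

Let $L$ be the Laplacian, $(Ly)_r=\sum_{r\to r'}(y_r-y_{r'})$. Delete the row and column of one vertex, called the root. The resulting determinant $\tau_R>0$ counts spanning arborescences and does not depend on the root. Define $\tau_C$ and $\tau_S$ in the same way. For spherical $T$, by [3, §5] (see also [5, §2.3]),
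$$|H(T)|=\tau_R=\tau_C=\tau_S. \tag{1}$$

For an arc $\alpha:u\to\rho$, let $g_\alpha$ be the principal minor of $L$ obtained by deleting both $u$ and $\rho$.

**Lemma 5.** Let $y$ be a labelling in an abelian group.

1. If $y$ is a homotopy, then $\tau_R(y_r-y_{r'})=0$ for all rows $r,r'$.
2. If $\sigma$ vanishes on $W\setminus\{w_\alpha\}$, then $\tau_R\,\sigma(b_\alpha)=(\tau_R-g_\alpha)\,\sigma(w_\alpha)$.

*Proof.* For each arc $\gamma:r\to r'$ we have $y_r-y_{r'}=\sigma(b_\gamma)-\sigma(w_\gamma)$. The black and the white triples in a row use the same columns and symbols, so their $\sigma$-values have the same sum. Therefore
$$(Ly)_r=\sum_{\gamma\text{ into }r}\sigma(w_\gamma)-\sum_{\gamma\text{ out of }r}\sigma(w_\gamma).$$
Let $L'$ be the Laplacian reduced at $\rho$, and let $z=(y_r-y_\rho)_{r\ne\rho}$. In case 1 we have $L'z=0$, and we multiply by the adjugate of $L'$.

In case 2, write $\alpha:u\to\rho$. Then $L'z=-\sigma(w_\alpha)e_u$, so $\tau_Rz_u=-g_\alpha\sigma(w_\alpha)$. Now use $\sigma(b_\alpha)=\sigma(w_\alpha)+z_u$. ∎

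## 3. The upper bounds

We write the reciprocal of $\tau_R$, suitably normalized, as a positive sum over circulations. We then bound this sum from below by the entropy of a random circulation. Expansions of this kind are familiar from Markov loop ensembles [12].

Let $\pi_\lambda$ be the Poisson distribution of mean $\lambda$. Its entropy is
$$\eta(\lambda)=\lambda-\lambda\log\lambda+e^{-\lambda}\sum_{k\ge2}\frac{\lambda^k\log k!}{k!}. \tag{2}$$

**Lemma 6.** The function $\log\lambda-\eta(\lambda)$ is increasing and concave on $(0,\infty)$.

*Proof.* Let $X\sim\pi_\lambda$. We use $\frac{d}{d\lambda}\mathbb E F(X)=\mathbb E[F(X+1)-F(X)]$. By Jensen's inequality,
$$\eta'(\lambda)=\mathbb E\log\frac{X+1}{\lambda}\le\log\Bigl(1+\frac1\lambda\Bigr)<\frac1\lambda .$$
Also,
$$\eta''(\lambda)=-\frac1\lambda+\mathbb E\log\frac{X+2}{X+1}\ge-\frac1\lambda+\mathbb E\frac1{X+2}=-\frac{1-e^{-\lambda}}{\lambda^2}>-\frac1{\lambda^2}.\qquad∎$$

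For a parameter $\nu>0$, put
$$\psi(d)=\log d+d\,\eta(2\nu)-\eta(2\nu d)-2\eta(\nu),\qquad \kappa=\eta(\nu)+\eta(4\nu)-\log2 .$$
By Lemma 6, $\psi$ is concave.

**Proposition 7.** For every indecomposable bitrade and every $\nu>0$,
$$\log(\tau_R\tau_C\tau_S)\le\sum_{v\in V}\psi(d_v)+3\kappa .$$

*Proof.* A *circulation* $k$ assigns nonnegative integers $k_\alpha$ to the arcs of the row digraph so that inflow equals outflow at each vertex $r$. Call this common value $k_r$. Define
$$w(k)=\prod_{r\in R}\frac{k_r!\,d_r^{-k_r}}{\prod_{\alpha\text{ out of }r}k_\alpha!}
=\frac{\prod_\alpha\pi_{2\nu}(k_\alpha)}{\prod_{r\in R}\pi_{2\nu d_r}(k_r)}. \tag{3}$$
Fix a root $\rho$ and put $\delta=\tau_R/\prod_{r\ne\rho}d_r$.

*Step 1: an exact identity.* Let $P_z$ be the transition matrix of simple random walk on the digraph, with row $\rho$ multiplied by $z$. The function $\det(I-P_z)$ is affine in $z$. It equals $\delta$ at $z=0$ and vanishes at $z=1$. Hence it equals $(1-z)\delta$.

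MacMahon's master theorem [11] states that, for a square matrix $P$,
$$\frac1{\det(I-P)}=\sum_{(n_r)\ge0}\Bigl[\prod_r x_r^{n_r}\Bigr]\prod_r\Bigl(\sum_{r'}P_{rr'}x_{r'}\Bigr)^{n_r},$$
where brackets denote coefficient extraction. The series converges for nonnegative $P$ of spectral radius less than one, and so for $P_z$ with $0\le z<1$. Expanding each power over the arcs leaving $r$ gives
$$\frac1{(1-z)\delta}=\sum_k w(k)z^{k_\rho}.$$
Consequently
$$\sum_{k:\,k_\rho=j}w(k)=\frac1\delta\qquad\text{for every }j\ge0. \tag{4}$$

*Step 2: a random circulation.* Take independent variables $X_v\sim\pi_\nu$ for $v\in C\cup S$. For the arc $\alpha$ belonging to the pair $(c,s)$, put $Y_\alpha=X_c+X_s$.

Both the inflow and the outflow at $r$ equal the sum of $X_v$ over the $2d_r$ columns and symbols meeting $r$. So $Y$ is a circulation, with $Y_\alpha\sim\pi_{2\nu}$ and $Y_r\sim\pi_{2\nu d_r}$.

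The column–symbol graph is connected, so $Y$ together with one of the $X_v$ determines all the $X_v$. Thus the entropy of $Y$ satisfies
$$\operatorname{Ent}(Y)\ge(|C|+|S|-1)\,\eta(\nu). \tag{5}$$

*Step 3: comparison.* By (4), $Q(k)=\delta\,w(k)\,\pi_{2\nu d_\rho}(k_\rho)$ is a probability distribution on circulations. Nonnegativity of relative entropy and (3) give
$$\operatorname{Ent}(Y)\le-\mathbb E\log Q(Y)
=-\log\delta+\sum_{r\in R}\bigl(d_r\eta(2\nu)-\eta(2\nu d_r)\bigr)+\eta(2\nu d_\rho).$$
Since $d_\rho\ge2$, Lemma 6 gives $\eta(2\nu d_\rho)-\log d_\rho\le\eta(4\nu)-\log2$. Together with (5), this yields
$$\log\tau_R\le\sum_{r\in R}\bigl(\log d_r+d_r\eta(2\nu)-\eta(2\nu d_r)\bigr)-(|C|+|S|)\eta(\nu)+\kappa .$$
Add the corresponding inequalities for $\tau_C$ and $\tau_S$. ∎

We use two values of $\nu$. For $\lambda\le1/3$, truncating (2) after $k=6$ causes an error below $10^{-6}$. The following values are accurate to within $10^{-5}$.

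| | $\nu=1/18$ | $\nu=1/75$ |
|---|---|---|
| $\eta(\nu)$ | 0.217193 | 0.070961 |
| $\eta(2\nu)$ | 0.359461 | 0.123561 |
| $\eta(4\nu)$ | 0.573067 | 0.210642 |
| $\eta(6\nu)$ | 0.736353 | 0.284252 |
| $\eta(8\nu)$ | not needed | 0.349278 |
| $\psi(2)$ | 0.40462 | 0.58770 |
| $\psi(3)$ | 1.00626 | 1.04312 |
| $\psi(4)$ | not needed | 1.38934 |
| $\kappa$ | 0.09711 | −0.41154 |

**Proof of Theorem 1.** Take $\nu=1/18$. By concavity,
$$\psi(d)\le\psi(3)+(d-3)\bigl(\psi(3)-\psi(2)\bigr)$$
for all integers $d\ge2$. We have $|V|=t+2$, $\sum_v(d_v-3)=-6$ and $t\ge4$. So (1) and Proposition 7 give
$$\log|H(T)|\le\frac{t-4}3\,\psi(3)+2\psi(2)+\kappa<0.33543\,t-0.43 .$$
Finally, $e^{0.33543}<1.3986$ and $e^{-0.43}<2/3$. ∎

**Proof of Theorem 4.** Passing to a sub-bitrade, we may assume that $T$ is indecomposable. In an embedding, the difference of two distinct row labels has order at least $p$. By Lemma 5, $\tau_R\ge p$. Likewise $\tau_C,\tau_S\ge p$.

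Take $\nu=1/75$. The numbers $\psi(2)/2$, $\psi(3)/3$ and $\psi(4)-\psi(3)$ are all less than $0.348$. By concavity, $\psi(d)<0.348\,d$ for all integers $d\ge2$. Since $\kappa<0$ and $\sum_vd_v=3t$, Proposition 7 gives $\log p<0.348\,t$. ∎

## 4. A bitrade with large coprime minors

By Lemma 5, a large determinant produces a large denominator only if it has little in common with $g_\alpha$. This section arranges exact coprimality without losing any exponential growth.

**Proposition 8.** For every $0<\varepsilon<1$ there is a spherical bitrade, of some size $t_0$, with at most $\varepsilon t_0$ lines of size two and with an arc $\alpha$ such that
$$\tau_R\ge\max\{2,(\beta-\varepsilon)^{t_0}\},\qquad\gcd(\tau_R,g_\alpha)=1 .$$

### 4.1 Plane digraphs

Call a connected loopless digraph on the sphere *admissible* if every face is bounded by a simple directed cycle and no two faces share more than one arc.

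Following Tutte [8], take its vertices as rows, its clockwise faces as columns and its anticlockwise faces as symbols. An arc $r\to r'$ between faces $c$ and $s$ gives a black triple $(r,c,s)$ and a white triple $(r',c,s)$.

Admissibility says that every occurring pair of lines lies in exactly one triple of each colour, and that no triple has both colours. The triples belonging to the arcs of one face lie in one indecomposable part, so connectedness gives indecomposability. Euler's formula gives $|V|=t+2$. Thus every admissible digraph is the row digraph of a spherical bitrade.

A *doubled path* is a path in which each edge is replaced by two opposite arcs bounding a digon. Insert one across a face, between two distinct vertices of that face. Orient its two sides so that both parts of the face are directed cycles. This preserves admissibility: each new digon shares one arc with each part, and the two parts share no arc.

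### 4.2 The directed triangular lattice

Let $\Lambda=\{(k,j)\in\mathbb Z^2:k\equiv j\pmod2\}$, with arcs given by the steps
$$(2,0),\qquad(-1,1),\qquad(-1,-1).$$
All its faces are directed triangles. Let $p_\ell$ be the probability that simple random walk on $\Lambda$ is at its starting point after $\ell$ steps.

**Lemma 9.** $\displaystyle \log3-\sum_{\ell\ge1}\frac{p_\ell}{\ell}=3\log\beta$.

*Proof.* Put $\phi=(1+x^3+y^3)/(3xy)$ on the torus $|x|=|y|=1$. Its three exponent vectors satisfy the same linear relations as the three steps. Hence $p_\ell=\int\phi^\ell$, and for $0<s<1$,
$$-\sum_\ell p_\ell s^\ell/\ell=\int\log|1-s\phi| .$$
With $\omega=e^{2\pi i/3}$ we have
$$3|1-\phi|=\prod_{j=0}^2|1+\omega^jx+\omega^{2j}y|,$$
so $\int\log|1-\phi|=3\log\beta-\log3$. Since $|\phi|\le1$, we have $\sqrt s\,|1-\phi|\le|1-s\phi|\le2$. Dominated convergence as $s\uparrow1$ finishes the proof. ∎

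Fix $m\ge1$. In the rest of Section 4, asymptotic notation refers to $n\to\infty$ with $m$ fixed. Let
$$A_n=\{(k,j)\in\Lambda:1\le k\le2n,\ 1\le j\le2m\},\qquad|A_n|=2mn .$$
For $n\ge2$ the digraph induced on $A_n$ is strongly connected, because any two consecutive values of $j$ span a strip of directed triangles.

The arcs meeting the open rectangle $(\frac34,2n+\frac14)\times(\frac34,2m+\frac14)$ are exactly those with an end in $A_n$. Collapse the complement of this rectangle to a vertex $\rho$, and call the resulting digraph $D_n$. Each lattice triangle with a vertex in $A_n$ gives one face, a directed digon or triangle. So $D_n$ is admissible. At most $2n+4m$ arcs enter $\rho$, and so $D_n$ has at most $6mn+2n+4m$ arcs.

Let $L_n=3(I-P)$ be its Laplacian reduced at $\rho$, where $P$ is the transition matrix of the walk killed on leaving $A_n$. Put $\Delta_n=\det L_n$. We use the standard expansion (compare [13])
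$$\log\det(I-P)=-\sum_{\ell\ge1}\frac{\operatorname{tr}P^\ell}{\ell}. \tag{6}$$
Since $\operatorname{tr}P^\ell\le|A_n|p_\ell$, Lemma 9 gives
$$\Delta_n\ge\beta^{6mn}. \tag{7}$$

**Lemma 10.** Let $K=\binom{3m}{2m}$. No prime divides $K$ consecutive terms of the sequence $(\Delta_n)$.

*Proof.* Write a function on $A_n$ as $(z_1,\dots,z_{2n})$, where $z_k$ lists its $m$ values at the points with first coordinate $k$. The equation $L_nz=0$ reads
$$z_{k+2}=3z_k-E_kz_{k-1}\quad(1\le k\le2n),\qquad z_0=z_{2n+1}=z_{2n+2}=0 .$$
Here $E_k$ is a bidiagonal matrix with unit diagonal that depends only on the parity of $k$. So the recurrence is invertible over $\mathbb Z$, and
$$(z_{2n},z_{2n+1},z_{2n+2})=\Theta^n(z_0,z_1,z_2)$$
for a fixed $\Theta\in GL_{3m}(\mathbb Z)$.

Let $\theta_n$ be the lower right $2m\times2m$ minor of $\Theta^n$. Comparing kernels over $\mathbb F_p$ shows that $p\mid\Delta_n$ if and only if $p\mid\theta_n$.

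The number $\theta_n$ is a fixed entry of the $n$th power of $\bigwedge^{2m}\Theta\in GL_K(\mathbb Z)$. By the Cayley–Hamilton theorem, $(\theta_n)$ satisfies an integer recurrence of order $K$ whose two extreme coefficients are $\pm1$. A prime dividing $K$ consecutive terms would therefore divide $\theta_0=1$. ∎

### 4.3 Perturbing one end of the strip

Let $n>K$ and $U=A_n\setminus A_{n-K}$. Then $|U|=2mK$ does not depend on $n$. For $v\in U$ put $\xi_v=e_v-e_{v+(2,0)}$, where $e_w=0$ for $w\notin A_n$.

Let $u=(1,1)$. Let $f(x)$ be the determinant, and $g(x)$ the $(u,u)$ cofactor, of
$$L_n+\sum_{v\in U}x_v\,\xi_v\xi_v^{\mathsf T}. \tag{8}$$
Each perturbation has rank one, so $f$ and $g$ are integer polynomials of degree at most one in each variable.

**Lemma 11.**

1. The coefficients of $f$ and $g$ have absolute value at most $e^{O(n)}$.
2. $f(x)\ge\Delta_n$ whenever all $x_v\ge0$.
3. The coefficients of $f$ have greatest common divisor $1$.
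4. The polynomial $\Omega=\prod_{v\in U}(f\,\partial_vg-g\,\partial_vf)$ is not zero.

*Proof.* For $x\in\{0,1\}^U$ the rows of (8) have bounded norm. Hadamard's inequality and inclusion–exclusion give 1. The weighted matrix-tree theorem gives 2.

Let $n-K\le i\le n$. The vectors $\xi_v$ with $v\in A_n\setminus A_i$ form a basis of $\mathbb Z^{A_n\setminus A_i}$. A unimodular congruence that fixes the coordinates in $A_i$ therefore turns the corresponding perturbations into $x_ve_ve_v^{\mathsf T}$. It follows that the coefficient of $\prod_{v\in A_n\setminus A_i}x_v$ in $f$, as a polynomial in the remaining variables, is the principal minor of (8) on $A_i$. The corresponding coefficient in $g$ is the principal minor on $A_i\setminus\{u\}$.

In particular, $\Delta_{n-K},\dots,\Delta_n$ are coefficients of $f$. Lemma 10 gives 3.

For 4 we must show that $g/f$ depends on each $x_v$. Suppose $v\in A_i\setminus A_{i-1}$, so that $i\ge2$. Set the other variables indexed by $U\cap A_i$ to zero, and let those indexed by $A_n\setminus A_i$ tend to infinity. By the description of the coefficients above, $g/f$ tends to $G_{uu}$, where
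$$G=(L_i+x_ve_ve_v^{\mathsf T})^{-1}.$$
For $x_v\ge0$ all entries of $G$ are positive, by its Neumann series and the strong connectivity of $A_i$. Hence $\partial_vG_{uu}=-G_{uv}G_{vu}\ne0$. ∎

### 4.4 Removing all common factors

An integer vector is *primitive* if its entries have greatest common divisor $1$.

**Lemma 12.** Let $\mathbf a,\mathbf b$ be linearly independent integer vectors with entries at most $e^{O(n)}$ in absolute value, whose concatenation is primitive. Let $F$ be a set of $O(1)$ rationals. For large $n$ there is a list of positive integers $\ell_1,\dots,\ell_h$ with sum $o(n)$ such that, with
$$q=\prod_i\ell_i,\qquad x=\sum_i\frac1{\ell_i},$$
the integer vector $q(\mathbf a+x\mathbf b)$ is primitive and $x\notin F$.

*Proof.* The list consists of the primes $p\le\sqrt n$ with $\mathbf b\not\equiv0\pmod p$, each taken once, together with $k$ ones. We choose $k$ in $[1,X]$, where $X=\lfloor n/\sqrt{\log n}\rfloor$. The sum of the list is at most $X+O(n/\log n)=o(n)$.

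Consider a prime $p$.

* If $\mathbf b\equiv0\pmod p$, then $p\nmid q$ and $\mathbf a\not\equiv0$. So $q(\mathbf a+x\mathbf b)\not\equiv0$.
* If $\mathbf b\not\equiv0$ and $p\le\sqrt n$, then $p\mid q$ and $qx\equiv q/p\not\equiv0$. Again the vector is nonzero modulo $p$.
* If $\mathbf b\not\equiv0$ and $p>\sqrt n$, then the vector vanishes for at most one residue class of $k$ modulo $p$. This can happen only if $p$ divides every $2\times2$ minor of $(\mathbf a,\mathbf b)$.

Fix a nonzero such minor, and let $j$ be its number of distinct prime divisors. Since $j!\le e^{O(n)}$, we have $j=O(n/\log n)=o(X)$. Each relevant prime excludes at most $X/p+1$ values of $k$. By Mertens' estimate $\sum_{p\le z}1/p=\log\log z+\text{const}+o(1)$, the number of excluded values is at most
$$X\sum_{\sqrt n<p\le n}\frac1p+2j+|F|=(\log2+o(1))X<X.\qquad∎$$

**Proof of Proposition 8.** We specialize the variables $x_v$ one at a time, rescaling the pair $(f,g)$ at each step. We maintain three properties:

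* the joint coefficient vector of the pair is primitive;
* its entries are at most $e^{O(n)}$ in absolute value;
* the specialization of $\Omega$ is not the zero polynomial.

They hold initially by Lemma 11.

At the step for $x_v$, write the coefficient vector with respect to the other remaining variables as $\mathbf a+x_v\mathbf b$. The vectors $\mathbf a,\mathbf b$ are independent, since otherwise the specialization of $f\partial_vg-g\partial_vf$ would vanish. At most $2|U|$ values of $x_v$ make $\Omega$ vanish identically. Let $F$ be the set of these values.

Apply Lemma 12, set $x_v=x$, and multiply the pair by $q_v=q$. Since $q$ and $x$ are at most $e^{o(n)}$, all three properties persist. After the $|U|$ steps we have coprime integers
$$N=f(x)\prod_vq_v\ \ge\ \beta^{6mn},\qquad N'=g(x)\prod_vq_v ,$$
where $f$ and $g$ are the original polynomials. The inequality follows from Lemma 11 and (7).

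We now realize these numbers by a digraph. For each $v\in U$ and each $\ell$ in its list, insert into $D_n$ a doubled path of length $\ell$ alongside the arc from $v$ to $v+(2,0)$. A point outside $A_n$ is read as $\rho$. The result is admissible and has $o(n)$ extra arcs.

The internal vertices of such a path give a tridiagonal Laplacian block of determinant $\ell$. Eliminating them by a Schur complement leaves the contribution $\ell^{-1}\xi_v\xi_v^{\mathsf T}$. Hence the resulting bitrade has $\tau_R=N$, and $g_\alpha=N'$ for an arc $\alpha:u\to\rho$. Such an arc exists, given by the step $(-1,-1)$.

The size of this bitrade satisfies $6mn\le t_0\le(6m+2+o(1))n$. So
$$\frac{\log N}{t_0}\ge\frac{6m}{6m+2}\log\beta-o(1).$$
Every digon of $D_n$ has an arc entering $\rho$. Therefore the bitrade has at most $(4+o(1))n$ lines of size two. Choose $m$ large, and then $n$ large. ∎

## 5. Proof of Theorem 2

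We use gluing along a triangle, as in the trigon construction of [1] and in [6].

Take spherical bitrades $T'$ and $T''$, a black triple $b$ of $T'$ and a white triple $a$ of $T''$. Identify the three lines of $b$ with those of $a$, and delete both triples. This is a connected sum of two triangulated spheres. It gives a spherical bitrade $T'\#T''$ whose size is the sum of the two sizes minus one.

**Lemma 13.** The group $H(T'\#T'')$ has a subgroup $I$ such that $I$ is a quotient of $H(T')$ and $H(T'\#T'')/I$ is a quotient of $H(T'')$.

*Proof.* All white triples of $T'$ survive, so there is a natural map $H(T')\to H(T'\#T'')$. Let $I$ be its image.

The sum of the three lines of $b$ equals a difference of two rows of $T'$, and so it lies in $I$. Thus all white relations of $T''$, including the deleted one, hold modulo $I$. Differences of lines of $T''$ generate the quotient by $I$, because the two bitrades share one line of each class. ∎

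For $N\ge2$, let $Z(N)$ be the spherical bitrade of size $2N$ with
$$W=\{(r_0,c_j,s_j),\ (r_1,c_j,s_{j+1})\},\qquad B=\{(r_1,c_j,s_j),\ (r_0,c_j,s_{j+1})\},$$
where $j$ runs over $\mathbb Z_N$. The white relations give $c_{j+1}-c_j=s_j-s_{j+1}=r_1-r_0$. Hence $H(Z(N))\cong\mathbb Z_N$, and $y_{r_1}-y_{r_0}$ has order exactly $N$ in every embedding.

Take the bitrade of Proposition 8, and write $N=\tau_R$ and $g=g_\alpha$. Put $T_0=Z(N)$ and $b_0=(r_1,c_0,s_0)$. Obtain $T_i$ from $T_{i-1}$ by gluing on a new copy of that bitrade, identifying its triple $w_\alpha$ with $b_{i-1}$. Let $b_i$ be the triple $b_\alpha$ of the new copy.

Then $T_\ell$ has size $2N+\ell(t_0-1)$. Put $M=N^{\ell+1}$. Lemma 13 gives
$$|H(T_\ell)|\le M. \tag{9}$$
Suppose that a labelling of $T_\ell$ has $\sigma=0$ on all white triples outside $T_0$. Applying Lemma 5 to the $i$th copy gives
$$N\sigma(b_i)=(N-g)\,\sigma(b_{i-1})\qquad(1\le i\le\ell). \tag{10}$$

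*Embeddings.* In any embedding of $T_\ell$, the element $\sigma(b_0)=y_{r_1}-y_{r_0}$ has order $N$. Suppose that $\sigma(b_{i-1})$ has order $N^i$. Since $\gcd(N,g)=1$, equation (10) shows that $N\sigma(b_i)$ has order $N^i$. The order of $\sigma(b_i)$ is then divisible by $N$, and hence equals $N^{i+1}$.

So $\sigma(b_\ell)$ has order $M$. By (B) this applies to an embedding in $H(T_\ell)$ itself. With (9), assertions 1 and 2 follow.

*The dissection.* Take the rational labelling of (A) for $a=(r_0,c_0,s_0)$. Lemma 5, applied to $Z(N)$, gives $\sigma(b_0)=1-1/N$. By (10),
$$\sigma(b_\ell)=\Bigl(1-\frac1N\Bigr)\Bigl(1-\frac gN\Bigr)^{\ell},$$
which has denominator exactly $M$.

Modulo $\mathbb Z$ this labelling is a homotopy, so it induces a homomorphism $H(T_\ell)\to\mathbb Q/\mathbb Z$. For each black triple $b$, the value $\sigma(b)$ is congruent modulo $\mathbb Z$ to a difference of row labels, and so it lies in the image. The image therefore contains an element of order $M$. By (9), the homomorphism is injective, with image $\frac1M\mathbb Z/\mathbb Z$.

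By (B), distinct lines of one class now have distinct labels. So (A) gives a separated dissection. After scaling by $M$ all sides are integers, and the side belonging to $b_\ell$ is coprime to $M$. A common divisor of all the sides divides $M$, which is a sum of sides. Hence it equals $1$. This proves assertion 3.

Finally, given a large $t$, take $\ell=\lfloor(t-2N)/(t_0-1)\rfloor$. Then $\ell+1\ge t/t_0$, and so $M\ge(\beta-\varepsilon)^t$. ∎

In particular, for infinitely many $M$, fewer than $3.1\log M$ triangles with coprime integer sides suffice for a separated dissection of side $M$. The Padovan spiral uses about $3.56\log M$, and $3.56$ is the constant suggested in [7] for trades in $\mathbb Z_p$. Our $M$ are not prime, so Theorem 2 does not decide that question.

## 6. Proof of Theorem 3

Gluing never decreases the size of a line. Hence $T_\ell$ has at most $2N+2+\ell\varepsilon t_0$ lines of size two. Let $\varepsilon\to0$, taking $\ell$ sufficiently large each time. This gives a sequence with $o(t)$ such lines and $\liminf\mu(T)^{1/t}\ge\beta$. It remains to prove the upper bound.

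Let $n_2=o(t)$ be the number of lines of size two. We have $\sum_v(d_v-3)=-6$, and $d\le4(d-3)$ for $d\ge4$. Therefore
$$\sum_{d_v\ne3}d_v\le6n_2=o(t).$$
In particular, $|R|=t/3+o(t)$ and $\sum_{r\in R}\log d_r=(t/3)\log3+o(t)$.

Define permutations $a$ and $b$ of the arcs by moving to the next arc along the column face and along the symbol face, respectively. Then $c=ab^{-1}$ cyclically permutes the arcs leaving each vertex. Each of $a^3,b^3,c^3$ fixes all but $o(t)$ arcs. The same is therefore true of any fixed word that is trivial in
$$\Gamma=\langle a,b\mid a^3=b^3=(ab^{-1})^3=1\rangle,$$
because such a word is a finite product of conjugates of the relators and their inverses. The group $\Gamma$ is the Euclidean $(3,3,3)$ triangle group, and its corresponding action on the arcs of $\Lambda$ is regular.

As long as all visited vertices have out-degree three, the walks of length $\ell$ from the tail of a given arc are encoded by the $3^\ell$ words
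$$(ac^{i_\ell})\cdots(ac^{i_1}),\qquad i_j\in\{0,1,2\}.$$
In $\Lambda$, such a walk is closed exactly when its word equals a power of $c$ in $\Gamma$.

Fix $h$ and choose any root $\rho$. Only finitely many words are involved for $\ell\le h$, and each is a permutation of the arcs. So the following hold for all but $o(t)$ starting rows:

* walks of length at most $h$ avoid $\rho$ and visit only vertices of out-degree three;
* every such walk whose word is closed in $\Lambda$ is also closed in the row digraph.

Let $P$ be the transition matrix of the walk killed at $\rho$. Then $\operatorname{tr}P^\ell\ge(t/3-o(t))p_\ell$ for $\ell\le h$. All other traces are nonnegative, so (1) and (6) give
$$\log|H(T)|\le\frac t3\Bigl(\log3-\sum_{\ell\le h}\frac{p_\ell}\ell\Bigr)+o(t).$$
Divide by $t$, let $t\to\infty$ and then $h\to\infty$, and apply Lemma 9. ∎

## 7. The two problems of Drápal, Hämäläinen and Kala

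**Problem 1 of [1].** *Can a spherical bitrade $T$ always be retrieved from a dissection if $H(T)$ is cyclic?* No.

Start with $Z(2)$. Glue $Z(3)$ and $Z(5)$ into two of its white triples, and $Z(7)$ and $Z(11)$ into two of its black triples. An abelian extension of cyclic groups of coprime orders is cyclic. So $H(T)$ is cyclic by Lemma 13.

Whichever white triple $a$ is chosen as the outer triangle, one of $Z(3)$ and $Z(5)$ has all its white triples in $W\setminus\{a\}$. The rational labelling restricts to a homotopy on that part. Its canonical group is finite, so this homotopy is constant on each class. Thus distinct rows coincide, and the black triangles of that part degenerate to a point.

If the colours are exchanged, the same argument applies to $Z(7)$ and $Z(11)$.

**Problem 2 of [1].** *Must $H(T)$ be cyclic if $T$ comes from a separated dissection?* No.

Take the separated dissection into 12 triangles in [1, §2], in the right-angled coordinates used there, scaled to side $14$. All its lines have integer coordinates. It contains the triangles
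$$\{x\ge0,\ y\ge0,\ x+y\le5\}\quad\text{and}\quad\{x\ge0,\ y\ge5,\ x+y\le8\}.$$
Cut each into four by its midlines. The new lines are
$$x=\tfrac52,\quad y=\tfrac52,\quad x+y=\tfrac52\qquad\text{and}\qquad x=\tfrac32,\quad y=\tfrac{13}2,\quad x+y=\tfrac{13}2 .$$
They are distinct and have non-integer coordinates, so the new dissection, into 18 triangles, is separated.

In $\mathbb Z_2^2$, label the old lines $0$, the first three midlines $(1,0)$, and the last three $(0,1)$. Each new white triple consists of one old line and two midlines of the same triangle, so this labelling is a homotopy. It maps $H(T)$ onto $\mathbb Z_2^2$. Hence $H(T)$ is not cyclic.
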